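\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\lie}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\BB}{\mathsf{B}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\sss}{\mathsf{s}}
\newcommand{\ttt}{\mathsf{t}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
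\newcommand{\id}{\mathrm{id}}
\newcommand{\Aop}{{A^{\mathrm{op}}}}
\newcommand{\Uop}{{U^{\mathrm{op}}}}
\newcommand{\Ae}{{A^{\mathrm{e}}}}
\newcommand{\lact}{\triangleright}
\newcommand{\ract}{\triangleleft}
\newcommand{\blact}{\blacktriangleright}
\newcommand{\bract}{\blacktriangleleft}
\newcommand{\bull}{{\scriptscriptstyle\bullet}}
\newcommand{\gvf}{\varphi}

\begin{document}

\title[Batalin-Vilkovisky structures beyond the semisimple case]{Batalin-Vilkovisky structures on Ext and Tor\\ beyond the semisimple case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach a differential calculus to every right module $M$ over a left bialgebroid $U$ with base algebra $A$. It contains $\Tor^U(M,A)$ as a Gerstenhaber submodule, and its Gerstenhaber algebra is built from $\Ext_U(A,A)$ and $\Ext_\Uop(M,M)$. Unlike the calculus of Kowalzig and Kr\"ahmer, it needs no coaction, no stability and no Hopf structure. Under Poincar\'e duality it describes all Batalin-Vilkovisky operators on $\Ext_U(A,A)$. We then show that semisimplicity of the Nakayama automorphism cannot be dropped from their theorem on twisted Calabi-Yau algebras: there are counterexamples over every field and in every dimension $d\ge2$, the simplest being the Jordan plane. For graded algebras generated in degree one, over an algebraically closed field of characteristic zero, semisimplicity is necessary in dimension two but not in dimension four.
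\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Differential calculi}
Hochschild cohomology acts on Hochschild homology by contractions and Lie derivatives, much as multivector fields act on differential forms. The resulting structure has the following axioms, see \cite{TT,KK}. We write the cup product as juxtaposition when convenient, and all commutators are graded.

\begin{definition}
Let $V$ be a Gerstenhaber algebra over a commutative ring $k$. A \emph{Gerstenhaber module} is a graded $V$-module $\Omega$, with action $\iota$, together with operators $\lie_a:\Omega_n\to\Omega_{n-p+1}$, linear in $a\in V^p$, such that
\begin{equation}\label{axioms}
[\iota_a,\lie_b]=\iota_{\{a,b\}},\qquad [\lie_a,\lie_b]=\lie_{\{a,b\}},\qquad
\lie_{ab}=\lie_a\iota_b+(-1)^p\iota_a\lie_b .
\end{equation}
If also $\lie_a=[\BB,\iota_a]$ for a differential $\BB:\Omega_n\to\Omega_{n+1}$, then $(V,\Omega)$ is a \emph{differential calculus}. A \emph{Batalin-Vilkovisky (BV) operator} on $V$ is a map $\Delta$ of degree $-1$ with $\Delta^2=0$ and
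\begin{equation}\label{bv}
\{a,b\}=(-1)^{p-1}\big(\Delta(ab)-\Delta(a)b-(-1)^pa\Delta(b)\big),\qquad a\in V^p.
\end{equation}
We call $V$ a \emph{BV algebra} if it admits such an operator.
\end{definition}

\subsection{Aims and objectives}
Kowalzig and Kr\"ahmer \cite[Theorem~1.5]{KK} construct a calculus from a module-comodule $M$ over a left Hopf algebroid $U$. It lives on the homology of the largest cyclic quotient of the standard chain complex, and only those cochains act which descend to this quotient. When $M$ is a \emph{stable} anti Yetter-Drinfel'd (aYD) module, one obtains $\Ext_U(A,A)$ and $\Tor^U(M,A)$ themselves. Kowalzig \cite{Ko} later proved an operadic version, which also assumes cyclicity.

Their main application \cite[Theorem~1.7]{KK} extends a result of Ginzburg \cite{Gi}: the Hochschild cohomology of a twisted Calabi-Yau algebra is a BV algebra if the Nakayama (or modular) automorphism $\sigma$ is semisimple. The analogue for Frobenius algebras is due to Lambre, Zhou and Zimmermann \cite{LZZ} and to Volkov \cite{Vo}, extending \cite{Tr}.

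This paper answers two questions. What structure does $\Tor^U(M,A)$ carry when nothing is assumed about $M$? And is the semisimplicity of $\sigma$ needed?

\subsection{The calculus for arbitrary coefficients}
The notation is recalled in \S\ref{prelim}. There we also state a projectivity condition (P), under which $H^\bull(U,A)=\Ext_U(A,A)$ and $H_\bull(U,M)=\Tor^U(M,A)$.

\begin{theorem}\label{main}
Let $U$ be a left bialgebroid over $A$ and let $M$ be any right $U$-module. There are a canonical differential calculus $\big(H^\bull(U|M),H_\bull(U|M)\big)$ and a morphism of Gerstenhaber algebras $\pi:H^\bull(U|M)\to H^\bull(U,A)$ with the following properties.
\begin{enumerate}
\item $H_\bull(U,M)$ is a Gerstenhaber submodule of $H_\bull(U|M)$, on which $\iota_x$ is the cap product with $\pi(x)$. The operator $\BB$ is injective on it, and
\[H_n(U|M)=H_n(U,M)\oplus\BB H_{n-1}(U,M).\]
\item If {\rm(P)} holds, there is a long exact sequence
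\[
\cdots\to\Ext^{n-1}_\Uop(M,M)\xrightarrow{\kappa}H^n(U|M)\xrightarrow{\pi}\Ext^n_U(A,A)\to\Ext^n_\Uop(M,M)\to\cdots,
\]
and $\lie_{\kappa(g)}$ is, up to sign, the Yoneda action of $g$ on $\Tor^U(M,A)$.
\item If $U$ is a left Hopf algebroid and $M$ is an aYD module, stable or not, then $\pi$ has a canonical section which is a morphism of Gerstenhaber algebras. Hence $H_\bull(U,M)$ is a Gerstenhaber module over $H^\bull(U,A)$. If $M$ is stable, the calculus of \cite{KK} is a quotient of the restriction of $H_\bull(U|M)$ along this section.
\end{enumerate}
\end{theorem}

Neither of the two enlargements in this theorem can be omitted, see Remark~\ref{sharp}. The proof produces a cyclic object from $M$ and applies Kowalzig's theorem to it. For $U=\Ae$, the algebra $H^\bull(U|M)$ is the bimodule Hochschild cohomology used by Jasso and Muro \cite{JM}, and the calculus is a homogeneous part of that of the square zero extension $A\ltimes M$. To imitate this extension over a bialgebroid, we use trace functors in the spirit of Kaledin \cite{Ka}.

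\subsection{Poincar\'e duality}
Suppose that the $U$-module $A$ has a finite resolution by finitely generated projectives and that $\Ext^i_U(A,U)=0$ for $i\neq d$. We then call $M=\Ext^d_U(A,U)$ the \emph{dualising module}. An algebra $A$ over a field is \emph{twisted Calabi-Yau} of dimension $d$ if this holds for $U=\Ae$ with $M\simeq A_\sigma$, the regular bimodule with one action twisted by an automorphism $\sigma$.

\begin{theorem}\label{duality}
Let $M$ be the dualising module and assume {\rm(P)}. Then $\pi$ is surjective, its kernel is a square zero ideal isomorphic to $\Ext_U^{\bull-1}(A,A)$, and $H^\bull(U|M)$ has a canonical BV operator. The BV operators on $\Ext_U(A,A)$ correspond bijectively to the graded BV subalgebras of $H^\bull(U|M)$ that are complementary to $\ker\pi$.
\end{theorem}

This applies to every twisted Calabi-Yau algebra. It is a structural criterion, and does not by itself tell whether a complement exists.

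\subsection{Applications}
Whether semisimplicity is needed was asked for Frobenius algebras in \cite{LZZ}, see also \cite{Ko2}. Bian, Itagaki, Kou, Lyu and Zhou \cite{BIKLZ} show that it is not needed for self-injective Nakayama algebras. They cite the computation of Herscovich and Li \cite{HL} for the twelve-dimensional Fomin-Kirillov algebra as showing that the BV property fails for Frobenius algebras in general. For twisted Calabi-Yau algebras we know of no earlier answer. Our arguments treat both classes at once.

\begin{theorem}\label{graded}
Let $A$ be a connected graded algebra over a field $k$ which is twisted Calabi-Yau or Frobenius, with graded Nakayama automorphism $\sigma$.
\begin{enumerate}
\item If $H^\bull(A,A)$ is a BV algebra, then $\sigma|_{A_1}$ has no Jordan block of size at least two with eigenvalue $1$. In particular, if $A_1$ generates $A$ and $\sigma|_{A_1}$ is unipotent, then $H^\bull(A,A)$ is a BV algebra if and only if $\sigma=\id$.
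\item Let $A$ be twisted Calabi-Yau of dimension two and generated by $A_1$, or Frobenius of top degree two. Assume that $2\ne0$ in $k$ and that the eigenvalues of $\sigma|_{A_1}$ lie in $k$. Then $H^\bull(A,A)$ is a BV algebra if and only if $\sigma$ is semisimple.
\item Let $A$ be the Zhang twist of the polynomial or exterior algebra in $d$ variables by $\tau\in GL_d(k)$. Assume that $d\neq0$ in $k$ and that the eigenvalues of $\tau$ lie in $k$. Then $H^\bull(A,A)$ is a BV algebra if and only if $\tau$ is semisimple.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{counter}
Over every field and for every $d\ge2$, there is a twisted Calabi-Yau algebra of dimension $d$ whose Hochschild cohomology is not a BV algebra. If $2\neq0$ in $k$, the Jordan plane is an example. There is also a Frobenius algebra with this property of dimension five over every field, and one of the smallest possible dimension, four, if $2\ne0$ in $k$.
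\end{corollary}

Theorem~\ref{graded} suggests that, for connected graded algebras, the BV property might always force $\sigma$ to be semisimple. This is false as well.

\begin{theorem}\label{positive}
Let $k$ have characteristic zero, and let $\lambda\in k^\times$ not be a root of unity. Let $A$ be generated by $x,y,z,w$ with relations
\begin{gather*}
xy-yx=y^2+z^2,\qquad xz=zx,\qquad yz=zy,\\
wx=\lambda xw,\qquad wy=\lambda yw,\qquad wz=-\lambda zw.
\end{gather*}
Then $A$ is a Noetherian twisted Calabi-Yau algebra of dimension four whose Nakayama automorphism is not semisimple, and $H^\bull(A,A)$ is a BV algebra.
\end{theorem}

We do not decide whether a graded example of this kind exists in dimension three.

\section{Preliminaries}\label{prelim}

\subsection{Bialgebroids}
We follow the conventions of \cite[\S2]{KK}. Thus $U$ is a left bialgebroid with unit map $\eta:\Ae\to U$, counit $\varepsilon$ and coproduct $u\mapsto u_{(1)}\otimes_Au_{(2)}$. We write $a\lact u\ract b=\eta(a\otimes b)u$ and, on right $U$-modules, $a\blact m\bract b=m\eta(b\otimes a)$. The condition used above is
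\begin{equation}
{}_\lact U,\quad U_\ract,\quad {}_\blact U\quad\text{and}\quad{}_\blact M\quad\text{are projective over }A.\tag{P}
\end{equation}
Over a field, it holds for all modules over bialgebras and for $U=\Ae$, $M=A_\sigma$.

Put $U^{(n)}=({}_\blact U_\ract)^{\otimes_\Aop n}$. The groups $H^\bull(U,A)$ and $H_\bull(U,M)$ are computed by
\[
\cO(n)=\Hom_\Aop(U^{(n)}_\ract,A),\qquad C_n=M\otimes_\Aop U^{(n)}.
\]
A cochain $\gvf\in\cO(p)$ defines
\[
\DD_\gvf:U^{(p)}\to U,\qquad (u^1,\dots,u^p)\mapsto\gvf(u^1_{(1)},\dots,u^p_{(1)})\lact u^1_{(2)}\cdots u^p_{(2)}.
\]
\emph{We number the tensor factors of $U^{(n)}$ from right to left}, so that $u^n$ has position $1$. For $1\le j\le n-p+1$, let $\gvf_j:C_n\to C_{n-p+1}$ apply $\DD_\gvf$ in the positions $j,\dots,j+p-1$. Define $\psi\circ_j\gvf$ by precomposing $\psi$ with the same operation.

By \cite[\S\S3.5, 4.2]{KK}, this makes $\cO$ an operad with multiplication $\mu(u,v)=\varepsilon(uv)$ and unit $e=1_A\in\cO(0)$. The $\gvf_j$ form an action of $\cO$: operators on disjoint blocks commute, and operators on nested blocks compose according to $\circ_j$. The simplicial structure of $C_\bull$ consists of $\sss_j=e_{j+1}$, of $\dd_j=\mu_j$ for $0<j<n$, and of the two \emph{outer faces}
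\[
\dd_0(m,u^1,\dots,u^n)=(m,u^1,\dots,\varepsilon(u^n)\blact u^{n-1}),\qquad
\dd_n(m,u^1,\dots,u^n)=(mu^1,u^2,\dots,u^n).
\]
An outer face commutes with the operators $\DD_\gvf$ applied to the remaining factors. The cap product is $\iota_\gvf=\dd_0\gvf_1$.

\subsection{Cyclic comp modules}
Let $\mathcal P$ be an operad with multiplication $(\mu,e)$. A \emph{cyclic comp module} is a sequence of $k$-modules $\mathcal M_n$ with a unital action of $\mathcal P$ in the above sense, in which the positions are $0,\dots,n$. We write it as $\gvf\bullet_j$, where $0\le j\le n-p+1$. In addition, there are maps $\ttt:\mathcal M_n\to\mathcal M_n$ with $\ttt^{n+1}=\id$ and $\ttt(\gvf\bullet_jx)=\gvf\bullet_{j+1}\ttt x$ for $0\le j\le n-p$.

\begin{theorem}[Kowalzig \cite{Ko}]\label{kow}
A cyclic comp module is a cyclic $k$-module with $\dd_j=\mu\bullet_j$ for $j<n$, $\dd_n=\mu\bullet_0\ttt$ and $\sss_j=e\bullet_{j+1}$. The cohomology of $\mathcal P$ and the simplicial homology of $\mathcal M$ form a differential calculus. On $\mathcal M_n$ one has $\iota_\gvf=(\mu\circ_2\gvf)\bullet_0$ and, for $\gvf\in\mathcal P(p)$ with $p\le n+1$,
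\begin{equation}\label{lie}
\lie_\gvf=\sum_{j=1}^{n-p+1}(-1)^{(p-1)(j-1)}\gvf\bullet_j+\sum_{a=0}^{p-1}(-1)^{na+p-1}\gvf\bullet_0\ttt^a .
\end{equation}
On normalised chains, $\BB=\sum_{a=0}^n(-1)^{na}e\bullet_0\ttt^a$.
\end{theorem}

\section{The Gerstenhaber algebra}

\subsection{The operad $\tilde\cO$}
Let $\cC$ be the strict $k$-linear monoidal category generated by $\cO$. Its objects are the powers $R^n$ of one symbol, and
\[
\cC(R^m,R^n)=\bigoplus_{m_1+\dots+m_n=m}\cO(m_1)\otimes_k\dots\otimes_k\cO(m_n).
\]
The elements $\mu$ and $e$ make $R$ a monoid. Let $\cF$ be the category of $k$-linear functors from $\cC$ to $k$-modules. It is a $\cC$-bimodule category via
\[
(XGY)(Z)=G(YZX),\qquad X,Y,Z\in\cC,\ G\in\cF.
\]
The operators $\gvf_j$ define an object $F\in\cF$ with $F(R^n)=C_n$. The outer faces $\dd_0$ and $\dd_n$ are morphisms $FR\to F$ and $RF\to F$, and the simplicial identities say that they make $F$ an $R$-bimodule.

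Give $\cC\times\cF$ the monoidal product
\[
(X,G)(Y,H)=(XY,\;GY\oplus XH).
\]
Since $F$ is an $R$-bimodule, $\tilde R=(R,F)$ is a monoid. Its endomorphism operad
\[
\tilde\cO(p)=\Hom(\tilde R^p,\tilde R)=\cO(p)\oplus\bigoplus_{a+b=p-1}I^{a,b},\qquad I^{a,b}=\cF(R^aFR^b,F),
\]
is therefore an operad with multiplication. We write its elements as $(\gvf;f^0,\dots,f^{p-1})$ with $f^a\in I^{a,p-1-a}$.

\begin{definition}
$H^\bull(U|M)$ is the cohomology of $\tilde\cO$, and $\pi$ is induced by the projection $\tilde\cO\to\cO$.
\end{definition}

The projection is a morphism of operads with multiplication, so $\pi$ is a morphism of Gerstenhaber algebras.

\subsection{The long exact sequence}
Concretely, $f\in I^{a,b}$ is a family of maps $f_n:C_{a+n+b}\to C_n$, $n\geq0$, defined on tensors
\[
(m,u^1,\dots,u^a,x^1,\dots,x^n,v^1,\dots,v^b),
\]
which commutes with all operators $\DD_\gvf$ applied to the middle factors $x^i$.

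\begin{lemma}\label{yoneda}
If $U_\ract$ is projective, then $f\mapsto\bar f=\dd_0f_1$ identifies $I^{a,b}$ with the space of $k$-linear maps $h:C_{a+1+b}\to M$ such that $h(\dots,c\lact x^1,\dots)=c\blact h(\dots,x^1,\dots)$ for all $c\in A$.
\end{lemma}

\begin{proof}
For $\gvf\in\cO(n)$, the map $\iota_\gvf:C_n\to M$ sends $(m,x)$ to $\gvf(x)\blact m$. Naturality of $f$ gives
\begin{equation}\label{test}
\iota_\gvf f_n=\bar f\,\DD_\gvf,
\end{equation}
with $\DD_\gvf$ applied to the middle factors. Taking $n=1$ and $\gvf=c\varepsilon$ shows that $\bar f$ has the stated linearity. As $U^{(n)}_\ract$ is projective, the maps $\iota_\gvf$ are jointly injective on $C_n$. So $\bar f$ determines $f$.

Conversely, given $h$, choose a dual basis $(x_\alpha,\gvf^\alpha)$ of $U^{(n)}_\ract$ and put $f_n(y)=\sum_\alpha(h\DD_{\gvf^\alpha}(y),x_\alpha)$. Then $\iota_\gvf f_n=h\DD_\gvf$, because $\gvf=\sum_\alpha\gvf(x_\alpha)\gvf^\alpha$. For $\gvf=\varepsilon$ this says $\bar f=h$. Finally, composing either $f\psi_j$ or $\psi_jf$ with $\iota_\gvf$ gives $h\DD_{\gvf\circ_j\psi}$, so $f$ is natural.
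\end{proof}

\begin{prop}\label{kernel}
Assume {\rm(P)}. The maps $g\mapsto(g\otimes\id_{U^{(n)}})_{n\geq0}\in I^{a,0}$, for $g\in\Hom_A({}_\blact C_a,{}_\blact M)$, induce isomorphisms
\[
\Ext^a_\Uop(M,M)\simeq H^{a+1}\big(\ker(\tilde\cO\to\cO)\big).
\]
\end{prop}

\begin{proof}
The kernel is the total complex of the double complex $I^{a,b}$, shifted by one. Up to sign, the differential that raises $b$ is the alternating sum of the following operations on $f$:
\begin{itemize}
\item regard $v^1$ as a middle factor, apply $f$ and then apply $\dd_0$;
\item multiply two neighbouring factors $v^i,v^{i+1}$ and then apply $f$;
\item apply $\dd_0$ and then $f$.
\end{itemize}
The first of these turns $\bar f$ into $\bar f(\dots,x^1v^1,v^2,\dots)$, by $\dd_0\dd_0=\dd_0\dd_1$ and naturality. So Lemma~\ref{yoneda} identifies the complex $I^{a,\bull}$ with
\[
\Hom_A\big({}_\blact C_a,\Hom_A({}_\lact P_\bull,{}_\blact M)\big),
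\]
where $P_b=U^{(b+1)}$ is the bar resolution of $A$, and $A$ acts on the inner $\Hom$ through $\ract$.

By (P), the modules ${}_\lact P_b$ and ${}_\blact C_a$ are projective. Hence $I^{a,\bull}$ has cohomology only for $b=0$, where it consists of the families $g\otimes\id$. On these, the other differential is, up to sign, the alternating sum of the terms
\[
g(mu^1,u^2,\dots),\qquad g(m,\dots,u^iu^{i+1},\dots),\qquad g(m,u^1,\dots,u^a)u^{a+1}.
\]
This is the complex obtained by applying $\Hom_\Uop(-,M)$ to the bar resolution $C_\bull\otimes_\Aop U$ of $M$, which is a projective resolution by (P).
\end{proof}

This gives the exact sequence in Theorem~\ref{main}(2).

\section{The Batalin-Vilkovisky module}

\subsection{The cyclic comp module $\tilde C_\bull$}
Define a functor on $\cC\times\cF$ by $\operatorname{Tr}(X,G)=G(R^0)$. Then
\[
\operatorname{Tr}\big((X,G)(Y,H)\big)=G(Y)\oplus H(X),
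\]
and exchanging the summands is a natural isomorphism onto $\operatorname{Tr}\big((Y,H)(X,G)\big)$. Put
\[
\tilde C_n=\operatorname{Tr}(\tilde R^{n+1})=\bigoplus_{i=0}^nC_n[i],\qquad C_n[i]=(R^iFR^{n-i})(R^0)=C_n .
\]
For $\Phi\in\tilde\cO(p)$, let $\Phi\bullet_j$ be $\operatorname{Tr}$ of the morphism that applies $\Phi$ in the positions $j,\dots,j+p-1$. Let $\ttt$ be the exchange $\operatorname{Tr}(\tilde R^n\tilde R)\to\operatorname{Tr}(\tilde R\tilde R^n)$. It maps $C_n[i]$ identically to $C_n[i+1]$, with indices modulo $n+1$, so $\ttt^{n+1}=\id$.

The $\bullet_j$ form an action because $\operatorname{Tr}$ is a functor. Their compatibility with $\ttt$ is the naturality of the exchange. Thus $\tilde C_\bull$ is a cyclic comp module over $\tilde\cO$. We denote its simplicial homology by $H_\bull(U|M)$. By Theorem~\ref{kow}, $\big(H^\bull(U|M),H_\bull(U|M)\big)$ is a differential calculus.

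\subsection{Proof of Theorem~\ref{main}(1) and (2)}
The summands $C_n[0]$ form a copy of the simplicial module $C_\bull$. For $\Phi=(\gvf;f^0,\dots,f^{p-1})$ and $x\in C_n[0]$, we have
\begin{equation}\label{onzero}
\Phi\bullet_jx=\gvf_jx\quad(j\ge1),\qquad\Phi\bullet_0\ttt^ax=f^ax\quad(0\le a<p),\qquad\iota_\Phi x=\dd_0\gvf_1x,
\end{equation}
and these all lie in $C_\bull[0]$. So $C_\bull[0]$ is stable under $\iota_\Phi$ and $\lie_\Phi$, and $\iota_\Phi$ restricts to the cap product with $\gvf$.

Let $\Phi$ be the element of $I^{a,0}$ given by $g$ as in Proposition~\ref{kernel}. Only one term of \eqref{lie} survives, and
\[
\lie_\Phi(m,u^1,\dots,u^n)=\pm\big(g(m,u^1,\dots,u^a),u^{a+1},\dots,u^n\big).
\]
For a cocycle $g$ this is the Yoneda action, which completes (2).

It remains to compute $H_\bull(U|M)$. The argument is the usual one for the cyclic object freely generated by a simplicial one, cf.~\cite[\S7.1]{Lo}. The quotient $Q=\tilde C_\bull/C_\bull[0]$ is a double complex with $C_n[i]$ in bidegree $(i-1,n-i)$. Its first differential is $\sum_{j<i}(-1)^j\dd_j$. For each $r$, the augmented row
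\[
\cdots\to C_{r+2}[2]\to C_{r+1}[1]\xrightarrow{\dd_0}C_r[0]\to0
\]
is contracted by $e\bullet_0$. Let $\epsilon$ be $\dd_0$ on $C_\bull[1]$ and zero on the other summands. It follows that $\epsilon$ induces isomorphisms $H_n(Q)\simeq H_{n-1}(U,M)$.

The map $\epsilon$ preserves degenerate chains. For $x\in C_n[0]$, the term $e\bullet_0\ttt^ax$ of $\BB x$ lies in $C_{n+1}[a+1]$, so $\epsilon\BB x=\dd_0(e\bullet_0x)=x$. Therefore the long exact sequence of $C_\bull[0]\to\tilde C_\bull\to Q$ breaks into short exact sequences that are split by $\BB$. This proves (1).\qed

\subsection{Anti Yetter-Drinfel'd modules}
Let $U$ now be a left Hopf algebroid, with translation map $u\mapsto u_+\otimes u_-$. Let $M$ be an aYD module, with coaction $m\mapsto m_{(-1)}\otimes m_{(0)}$. Then $C_\bull$ is para-cyclic \cite{KK2}, with
\[
\ttt(m,u^1,\dots,u^n)=(m_{(0)}u^1_+,u^2_+,\dots,u^n_+,u^n_-\cdots u^1_-m_{(-1)}),
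\]
and it is cyclic if $M$ is stable. In this subsection, $\ttt$ on $C_\bull$ means this operator. Put $\sss=\ttt\sss_n$ and $\gvf_0=\dd_0\gvf_1\sss$.

\begin{lemma}\label{rotate}
The operators $\gvf_0$ extend the action of $\cO$ to position $0$, and $\mu_0=\dd_0$. For $\gvf\in\cO(p)$ with $p\le n$, we have on $C_n$
\begin{equation}\label{rot}
\ttt\gvf_j=\gvf_{j+1}\ttt\quad(0\le j\le n-p),\qquad\ttt\gvf_{n-p+1}=\gvf_0\ttt^p.
\end{equation}
\end{lemma}

\begin{proof}
The first relation holds for $j\ge1$ by \cite[\S4.3]{KK}. It is a consequence of
\begin{equation}\label{pm}
\DD_\gvf(u^1,\dots,u^p)_+\otimes\DD_\gvf(u^1,\dots,u^p)_-=\DD_\gvf(u^1_+,\dots,u^p_+)\otimes u^p_-\cdots u^1_- .
\end{equation}
It implies $\sss\gvf_j=\gvf_{j+1}\sss$ for $j\geq1$. The para-cyclic identities give
\[
\dd_0\sss=\id,\qquad\sss\dd_0=\dd_1\sss,\qquad\ttt\dd_0=\dd_1\ttt,\qquad\sss\sss=\sss_0\sss,\qquad\ttt\sss=\sss_0\ttt.
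\]
Since $\dd_1\gvf_2\sss_0=\mu_1\gvf_2e_1=\gvf_1$, we obtain
\[
\ttt\gvf_0=\dd_1\gvf_2\ttt\sss=\gvf_1\ttt,\qquad\sss\gvf_0=\dd_1\gvf_2\sss\sss=\gvf_1\sss .
\]
Hence $\gvf_0\psi_j=\dd_0\gvf_1\psi_{j+1}\sss$ for all $j\ge0$, which reduces the relations for position $0$ to those for position $1$. Also $\varepsilon_0=\dd_0\sss=\id$ and $\mu_0=\dd_0\dd_1\sss=\dd_0$.

For the last relation in \eqref{rot} we use
\begin{multline*}
\sss\ttt^p(m,u^1,\dots,u^n)=\\
(m_{(0)}u^1_{+(2)}\cdots u^p_{+(2)},u^{p+1}_+,\dots,u^n_+,u^n_-\cdots u^1_-m_{(-1)},u^1_{+(1)},\dots,u^p_{+(1)}).
\end{multline*}
This appears in \cite[\S2.5]{KK} for stable $M$, but stability plays no role in it. Indeed, for any aYD module the Hopf-Galois map identifies $C_n$ with $M\otimes_UU^{\otimes_An+1}$, and $\ttt$ with the rotation
\[
m\otimes(v^0\otimes\dots\otimes v^n)\mapsto m_{(0)}\otimes(v^1\otimes\dots\otimes v^n\otimes m_{(-1)}v^0),
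\]
see \cite{BS,KK2}. The formula is the $(p+1)$-st power of this rotation on $(m,u^1,\dots,u^p,1,u^{p+1},\dots,u^n)$, rewritten by means of $u_{+(1)}\otimes u_{+(2)}u_-=u\otimes1$.

Now apply $\dd_0\gvf_1$. In an aYD module, $c\blact m_{(-1)}\otimes m_{(0)}=m_{(-1)}\otimes m_{(0)}\bract c$ for $c\in A$. Therefore
\[
\gvf_0\ttt^p(m,u^1,\dots,u^n)=\big(m_{(0)}\DD_\gvf(u^1_+,\dots,u^p_+),u^{p+1}_+,\dots,u^n_+,u^n_-\cdots u^1_-m_{(-1)}\big).
\]
By \eqref{pm}, the right hand side is $\ttt\gvf_{n-p+1}(m,u^1,\dots,u^n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(3)]
By Lemma~\ref{rotate}, the maps $\gvf_0\ttt^a$ commute with operators applied to the middle factors. So
\[
\gvf\mapsto(\gvf;\gvf_0,\gvf_0\ttt,\dots,\gvf_0\ttt^{p-1})
\]
defines a section of $\tilde\cO\to\cO$. It preserves the identity, $e$ and $\mu$, since $\mu_0=\dd_0$ and $\dd_0\ttt=\dd_n$.

To see that it preserves composition, let $\psi\in\cO(q)$. The components of $(\gvf;f)\circ_j(\psi;g)$ are as follows, where $r$ is the degree of the chain after $\psi$ or $g^c$ has been applied:
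\[
\begin{array}{lll}
f^a\psi_{j-1-a}&\text{at index }i=a,&\text{for }a<j-1,\\
f^{j-1}g^c&\text{at index }i=j-1+c,&\text{for }0\le c<q,\\
f^a\psi_{r-a+j}&\text{at index }i=a+q-1,&\text{for }a\ge j.
\end{array}
\]
Insert $f^a=\gvf_0\ttt^a$ and $g^c=\psi_0\ttt^c$, and move all powers of $\ttt$ to the right by \eqref{rot}. In each case the result is $\gvf_0\psi_{j-1}\ttt^i=(\gvf\circ_j\psi)_0\ttt^i$. Thus the section is a morphism of operads with multiplication.

Let $M$ be stable. Then $C_\bull$ is a cyclic comp module over $\cO$, with the operators $\iota$ and $\BB$ of \cite{KK}. Define $\tilde C_n\to C_n$ to be $\ttt^i$ on $C_n[i]$. This map commutes with $\ttt$. It commutes with the action in position $0$: this is clear on $C_n[i]$ for $i<p$, and for $i\ge p$ it is the identity $\ttt^{i-p+1}\gvf_{n-i+1}=\gvf_0\ttt^i$, which follows from \eqref{rot}. Conjugating by $\ttt$, we see that it commutes with the action in all positions. Being the identity on $C_\bull[0]$, it induces a surjective morphism of calculi.
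\end{proof}

\begin{rem}\label{sharp}
In general $H^\bull(U|M)$ cannot be replaced by $H^\bull(U,A)$. Take $A=k[x]$, $U=\Ae$ and $M=A_\sigma$, where $k$ is a field and $\sigma(x)=qx$ with $q\neq0,1$. Then $\iota_x$ vanishes on $H_0(U,M)=k$, whereas \eqref{axioms} would require $[\iota_x,\lie_{\partial_x}]=-\id$.

Nor can $H_\bull(U|M)$ be replaced by $H_\bull(U,M)$, even in (3). Let $U=k[g^{\pm1}]$ be the group algebra of $\mathbb Z$, let $M=k[g]/(g-1)^2$ with coaction $m\mapsto g\otimes m$, and let $\gvf(g^n)=n$. Then $\lie_\gvf$ is the identity on $H_0(U,M)=M/(g-1)M$. But $\iota_\gvf$ vanishes on $H_1(U,M)=(g-1)M$, so no operator $\BB$ satisfies $\lie_\gvf=[\BB,\iota_\gvf]$.
\end{rem}

\section{Poincar\'e duality}

\begin{proof}[Proof of Theorem~\ref{duality}]
Write $V=\Ext_U(A,A)$, $\tilde V=H^\bull(U|M)$ and $\Omega=\Tor^U(M,A)$. Let $K$ be a finite resolution of $A$ by finitely generated projectives. Then $K^*=\Hom_U(K,U)$ has cohomology $M$, in degree $d$, and
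\[
\End_U(K)\simeq K^*\otimes_UK\simeq\End_\Uop(K^*).
\]
Let $\omega\in\Omega_d$ correspond to the identity. Acting on $\omega$ then gives bijections $V\to\Omega$ and $\Ext_\Uop(M,M)\to\Omega$, cf.~\cite{VdB}.

Define $\dv:\tilde V^n\to V^{n-1}$ by $\lie_x\omega=\iota_{\dv x}\omega$. By Theorem~\ref{main}(2), $\dv\circ\kappa$ is bijective. So $\kappa$ is injective, $\pi$ is surjective, and
\[
(\pi,\dv):\tilde V^n\to V^n\oplus V^{n-1}
\]
is a bijection.

Let $x\in\tilde V^p$ and $y\in\tilde V$ have images $(a,a')$ and $(b,b')$. The first identity in \eqref{axioms} gives
\[
\lie_x\iota_c\omega=\iota_{a'c+(-1)^{p-1}\{a,c\}}\,\omega,\qquad c\in V.
\]
The other two identities then give
\begin{align}
\dv(xy)&=a'b+(-1)^pab'+(-1)^{p-1}\{a,b\},\label{divprod}\\
\dv\{x,y\}&=\{a',b\}+(-1)^{p-1}\{a,b'\}.\label{divbr}
\end{align}
By \eqref{divprod}, $\ker\pi$ has square zero.

Let $\tilde\Delta x$ be the element with image $(a',0)$, so that $\tilde\Delta^2=0$. We check \eqref{bv} for $\tilde\Delta$ after applying $\pi$ and $\dv$. Applying $\pi$ gives exactly \eqref{divprod}. Applying $\dv$ to the right hand side of \eqref{bv}, and using \eqref{divprod}, gives
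\[
(-1)^p\big((-1)^{p-1}a'b'+(-1)^p\{a',b\}\big)+\big(a'b'+(-1)^{p-1}\{a,b'\}\big).
\]
This equals $\dv\{x,y\}$ by \eqref{divbr}. So $\tilde\Delta$ is a BV operator.

The graded complements of $\ker\pi$ are the submodules $\{x\mid\dv x=\Delta\pi x\}$, one for each linear map $\Delta:V\to V$ of degree $-1$. By \eqref{divprod}, such a submodule is a subalgebra if and only if $\Delta$ satisfies \eqref{bv}. It is stable under $\tilde\Delta$ if and only if $\Delta^2=0$.
\end{proof}

\section{Hochschild cohomology of twisted Calabi-Yau and Frobenius algebras}

From now on $k$ is a field, and $A=k\oplus A_1\oplus A_2\oplus\cdots$ is twisted Calabi-Yau or Frobenius. We call the internal degree \emph{weight}. As $A$ has a resolution by finitely generated graded free bimodules, $V=H^\bull(A,A)$ is the direct sum of its weight spaces $V_j$.

\subsection{Critical weights}
Let $E$ be the Euler derivation, $E(a)=ia$ for $a\in A_i$. Then $\{E,x\}=jx$ for $x\in V_j$. The cochain $E\smallsmile E$ is the coboundary of $a\mapsto-\binom i2a$, so multiplication by $E$ is a differential on each $V_j$. We call $j$ \emph{critical} if this differential is not exact on $V_j$. The next lemma uses the homotopy argument of Goodwillie \cite{Go} as an obstruction.

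\begin{lemma}\label{euler}
If $V$ is a BV algebra, then all critical weights have the same image in $k$.
\end{lemma}

\begin{proof}
Let $c\in k$ be the weight zero component of the central element $\Delta(E)$. Let $x\in V_j$ satisfy $Ex=0$ and $x\notin EV$. By \eqref{bv},
\[
jx=\{E,x\}=-\Delta(E)x+E\Delta(x).
\]
Taking components of weight $j$ shows that $(j+c)x\in EV$. Hence $j=-c$.
\end{proof}

Put $\Omega=H_\bull(A,A_\sigma)$. In the twisted Calabi-Yau case, $\sigma$ and the isomorphism $\Ext^d_\Ae(A,\Ae)\simeq A_\sigma$ can be chosen graded, up to a shift $\ell$ \cite{RRZ}. Duality is then a $V$-linear isomorphism from $V$ to $\Omega$ that raises weights by $\ell$. In the Frobenius case, let $\ell$ be the top degree. Then $A^*\simeq A_\sigma$ identifies $V_j$ with the dual of the weight $\ell-j$ part of $\Omega$, and multiplication by $E$ with the transpose of $\iota_E$, up to sign. Below, the upper sign refers to the first case and the lower sign to the second.

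\begin{lemma}\label{critical}
\begin{enumerate}
\item The weight $\mp\ell$ is critical.
\item If $\ker(1-\sigma)\cap\operatorname{im}(1-\sigma)\ne0$ in $A_1$, then $\mp(\ell-1)$ is critical.
\item If a derivation $N\notin kE$ of weight zero satisfies $EN=0$ in $V$, then $0$ is critical.
\end{enumerate}
\end{lemma}

\begin{proof}
In weight zero, $\Omega$ is $k$, which gives (1). In weight one, the normalised Hochschild complex is $1-\sigma:A_1\to A_1$, in degrees one and zero. There $\iota_E$ is the natural map from the kernel to the cokernel, which gives (2). For (3), note that the weight zero part of $EV^0$ is $kE$, and that there is no nonzero inner derivation of weight zero.
\end{proof}

\subsection{Proof of Theorem~\ref{graded}}
Whenever $\sigma$ is diagonalisable, $V$ is a BV algebra by \cite[Theorem~1.7]{KK} or \cite{LZZ}. This proves all the ``if'' statements: in (3), a diagonal $\tau$ gives an $\mathbb N^d$-graded algebra whose Nakayama automorphism is diagonal. We prove the converses.

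(1) The weights $\mp\ell$ and $\mp(\ell-1)$ differ by $1$, so Lemmas \ref{euler} and \ref{critical} apply.

(2) The algebras in question come from a nondegenerate bilinear form $\beta$ on a finite-dimensional space $W$. The Frobenius ones are
\[
\Lambda_\beta=k\oplus W\oplus k\omega,\qquad uv=\beta(u,v)\omega\quad(u,v\in W).
\]
The twisted Calabi-Yau ones are the Koszul algebras $A_\beta=T(W^*)/(\beta)$ with $\dim W\geq2$, see \cite{Zh2,RRZ}. In both cases $\ell=2$. Define $\nu\in GL(W)$ by $\beta(u,v)=\beta(v,\nu u)$. Then $\sigma|_{A_1}$ is similar to $\nu$ for $\Lambda_\beta$. It is similar to $-\nu$ for $A_\beta$, as one reads off from the Koszul resolution.

Define $X^\dagger$ by $\beta(Xu,v)=\beta(u,X^\dagger v)$. This is a trace-preserving anti-automorphism of $\End(W)$, with $X^{\dagger\dagger}=\nu X\nu^{-1}$ and $\nu^\dagger=\nu^{-1}$. Suppose that the unipotent part $\nu_u$ of $\nu$ is not $1$, and put
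\[
N=\nu_u-\nu_u^{-1}.
\]
Then $N$ is nilpotent and $N^\dagger=-N$. Moreover $N\ne0$, because $2\ne0$ in $k$.

With respect to the trace form, the orthogonal complement of $\{X+X^\dagger\}$ is $\{Y\mid Y^\dagger=-Y\}$. Such a $Y$ commutes with $\nu$, hence with $N$, so $\tr(NY)=0$. Therefore $N=X+X^\dagger$ for some $X$. We have shown that
\begin{equation}\label{NX}
\beta(Nu,v)+\beta(u,Nv)=0,\qquad\beta(u,Nv)=\beta(Xu,v)+\beta(u,Xv).
\end{equation}

Extend $N$ and $X$ by zero to $\Lambda_\beta$. Then \eqref{NX} says that $N$ is a derivation and that $E\smallsmile N=\delta X$. For $A_\beta$, it says that the transpose $N^t$ extends to a derivation, and that $E\smallsmile N^t$ and $\delta X^t$ agree on the relation $\beta$. So they agree on the Koszul resolution and are cohomologous. In both cases the weights $0$ and $\mp2$ are critical, and Lemma~\ref{euler} applies.

(3) Let $S$ be the polynomial or exterior algebra. The twist has the product $a*b=a\tau^i(b)$ for $a\in S_i$. It is twisted Calabi-Yau, respectively Frobenius, with $\ell=d$, see \cite{Zh1,RRZ}. Suppose that $N=\tau_u-1$ is not zero. As above, $N$ is orthogonal to the centraliser of $\tau$ for the trace form. Hence $N=X-\tau^{-1}X\tau$ for some $X\in\End(S_1)$.

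Extend $N$ and $X$ to derivations of $S$. As $N$ commutes with $\tau$, it is also a derivation for $*$, and $X-\tau^{-i}X\tau^i=iN$. For $a\in S_i$, the coboundary of $X$ with respect to $*$ is
\[
\delta X(a,b)=a\,(\tau^iX-X\tau^i)(b)=i\,a\,\tau^iN(b)=E(a)*N(b).
\]
So the weights $0$ and $\mp d$ are critical, and Lemma~\ref{euler} applies.\qed

\begin{proof}[Proof of Corollary~\ref{counter}]
Let $2\ne0$ in $k$. On a space with basis $x,y$, take the form with
\[
\beta(x,x)=0,\qquad\beta(x,y)=-\beta(y,x)=\beta(y,y)=1.
\]
Then $\nu x=-x$ and $\nu y=-y-2x$. Theorem~\ref{graded}(2) applies to the four-dimensional algebra $\Lambda_\beta$ and to the Jordan plane $A_\beta$. For the latter, $\sigma$ is unipotent, so (1) applies too.

Over any field, take the form on $\langle x,y,z\rangle$ whose nonzero values on basis vectors are
\[
\beta(x,z)=\beta(z,x)=\beta(y,y)=\beta(y,z)=1.
\]
Then $\nu x=x$ and $\nu y=y+x$. So (1) applies to the five-dimensional algebra $\Lambda_\beta$ and, in characteristic two, to $A_\beta$.

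Tensoring these algebras $A_\beta$ with a polynomial ring in $d-2$ variables keeps the Jordan block, and so gives examples of every dimension $d\geq2$. Finally, a Frobenius algebra of dimension at most three is commutative, hence symmetric, so its Hochschild cohomology is a BV algebra \cite{Tr}.
\end{proof}

\begin{rem}
For the twisted Calabi-Yau examples, no choice of $\BB$ and $\lie$ makes $\big(H^\bull(A,A),H_\bull(A,A_\sigma)\big)$ with its cap product a differential calculus. Indeed, $\BB$ would vanish on the fundamental class, which has top degree. Duality would then turn $\BB$ into a BV operator.
\end{rem}

\subsection{A Batalin-Vilkovisky algebra with nonsemisimple $\sigma$}
We prove Theorem~\ref{positive}. Let $B$ be the Koszul algebra with generators $x,y,z$ and relations
\[
r=xy-yx-y^2-z^2,\qquad r_x=xz-zx,\qquad r_y=yz-zy.
\]
Then $B=k[y,z][x;(y^2+z^2)\partial_y]$ and $A=B[w;g]$, where $g$ multiplies $x,y,z$ by $\lambda,\lambda,-\lambda$. So both algebras are Noetherian.

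By the results of \cite{LWW} on Ore extensions, $B$ and $A$ are twisted Calabi-Yau of dimensions three and four. Up to inverting both automorphisms, $\sigma_B$ fixes $y,z$ and sends $x$ to $x+2y$, while $\sigma_A$ restricts to $g^{-1}\sigma_B$ on $B$. Thus $\sigma_A$ is not semisimple.

Grade $B$ by $\mathbb Z\times\mathbb Z/2$, the second component being the parity in $z$. Let $K\subseteq H^\bull(B,B)$ be the part of degree $(0,0)$. Let $E$ now be the Euler derivation of $B$, and let $N$ be the derivation with $N(x)=y$ and $N(y)=N(z)=0$.

\begin{lemma}\label{K}
There is a class $\gamma\in K^2$ such that $1,E,N,EN,\gamma,E\gamma$ is a basis of $K$ and $N^2=N\gamma=\gamma^2=0$. The bracket of $K$ vanishes.
\end{lemma}

\begin{proof}
We restrict Hochschild cochains to the Koszul resolution. Its generators are $1$, the variables, the relations, and
\[
\phi=rz-r_xy+r_y(x+y)=zr+xr_y-y(r_x+r_y).
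\]
Put $L=\langle x,y\rangle$ and $Q=\langle x^2,\,xy+yx,\,y^2,\,z^2\rangle\subset B_2$. Define
\[
\partial:L\oplus L\to Q,\qquad\partial(p,q)=[p,y]+[x,q]-qy-yq .
\]
It sends $(x,0)$, $(y,0)$, $(0,x)$, $(0,y)$ to $y^2+z^2$, $0$, $-(xy+yx)$, $z^2-y^2$. So its kernel is spanned by $(y,0)$, and its cokernel by $x^2$.

In degree $(0,0)$, the Koszul cochains and their coboundaries are as follows.
\begin{itemize}
\item A $0$-cochain is a scalar, and is a cocycle.
\item A $1$-cochain has values $(p,q,sz)$ on $(x,y,z)$, with $p,q\in L$ and $s\in k$. Its coboundary has values $(\partial(p,q)-2sz^2,0,0)$ on $(r,r_x,r_y)$.
\item A $2$-cochain has values $(f,zp,zq)$ on $(r,r_x,r_y)$, with $f\in Q$ and $p,q\in L$. Its coboundary has the value $z\partial(p,q)$ on $\phi$.
\item A $3$-cochain is an element of $zQ$.
\end{itemize}
Hence $K^1$ has the basis $E,N$. The space $K^2$ has the basis $\gamma=(x^2,0,0)$ and $(0,zy,0)$, and $K^3$ is spanned by $zx^2$. We compute
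\[
(E\smallsmile N)(r_x)=-zy,\qquad(E\smallsmile\gamma)(\phi)=zx^2,\qquad(N\smallsmile\gamma)(\phi)=0.
\]
This gives the basis and $N\gamma=0$. The relations $N^2=\gamma^2=0$ hold for degree reasons.

The class $E$ has zero bracket with $K$, and $\{N,N\}=0$. Acting on tensors, $N$ kills $r$ and $r_y$ and sends $r_x$ to $r_y$. So $\{N,\gamma\}=(xy+yx,0,0)$, which is a coboundary.

Finally, regard $B$ as the $k[z]$-algebra with generators $x,y$ and the single relation $r$. It is an Ore extension of $k[z][y]$, and has over $k[z]$ a bimodule resolution of length two with generators $1$; $x,y$; $r$. Therefore $\gamma$ is represented by a normalised $k[z]$-bilinear cocycle, and every $k[z]$-trilinear cocycle is a coboundary. In particular, $\{\gamma,\gamma\}=0$. The Leibniz rule finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{positive}]
The algebra $A$ is the tensor product of $B$ and $k[w]$, twisted by a bicharacter. By Briggs and Witherspoon \cite{BW},
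\[
H^\bull(A,A)\simeq\bigoplus_{a\in\mathbb Z\times\mathbb Z/2,\ b\in\mathbb Z}H^\bull(B,B_{g^{\pm b}})^a\otimes H^\bull(k[w],{}_{\hat a}k[w])^b .
\]
Here the superscripts are internal degrees, $\hat a(w)=(-1)^j\lambda^{\pm i}w$ for $a=(i,j)$, and the signs in the exponents depend only on conventions. The summand with $a=0$ and $b=0$ is the tensor product of Gerstenhaber algebras $V'=K\otimes\Lambda[E_w]$, where $E_w=w\partial_w$; see also \cite{GNW}.

If $a\ne0$, then $\hat a\neq\id$, and $H^\bull(k[w],{}_{\hat a}k[w])$ is spanned by $\partial_w$. So such a summand vanishes unless $b=-1$.

If $b\neq0$, duality identifies $H^\bull(B,B_{g^{\pm b}})$ with $H_{3-\bull}(B,B_\rho)$, where $\rho=\sigma_Bg^{\pm b}$, and raises weights by three. The diagonal action of $\rho$ on twisted Hochschild chains is homotopic to the identity \cite[\S\S2.5, 7.2]{KK}. In weight $n>0$ its eigenvalues are $\pm\lambda^{\pm bn}\neq1$. So this homology is just $k$, in weight zero and degree zero. In particular, such a summand vanishes unless $a\ne0$.

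Altogether, $H^\bull(A,A)=V'\oplus k\omega$, where $\omega$ has cohomological degree four and
\[
\{E,\omega\}=-3\omega,\qquad\{E_w,\omega\}=-\omega,\qquad\{N,\omega\}=0.
\]
The last equation holds because $N$ acts nilpotently on each weight space of $H^\bull(A,A)$, and in particular on $k\omega$.

By Lemma~\ref{K}, $V'=\Lambda[E,E_w]\otimes\langle1,N,\gamma\rangle$ as an algebra, and its bracket is zero. Let $\Delta$ be the odd derivation of $V'$ with
\[
\Delta(E)=3,\qquad\Delta(E_w)=1,\qquad\Delta(N)=\Delta(\gamma)=0,
\]
and extend it by $\Delta(\omega)=0$. Then $\Delta^2=0$, and both sides of \eqref{bv} vanish on $V'\times V'$. For a pair $(v,\omega)$ with $v$ of degree one, \eqref{bv} reads $\{v,\omega\}=-\Delta(v)\omega$, which holds by the formulae above. For $v=1$ it is trivial, and for $v$ of degree at least two every term lies in a degree greater than four. The pairs $(\omega,v)$ follow by symmetry. So $\Delta$ is a BV operator.
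\end{proof}

\end{document}
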